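\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\np}{\|\mathfrak{p}\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Optimal error terms for abelian $p$-extensions]{Optimal error terms and complete expansions for the number of abelian $p$-extensions of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R45; Secondary 11M41 11R37 11S31}

\begin{abstract}
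We determine the exact order of the error term in the asymptotics of elementary-abelian $p$-extensions of a global function field of characteristic $p$, counted by discriminant. For these groups, and for all abelian $p$-groups if $p$ is odd, we also give a complete asymptotic expansion down to an explicit exponent, which is the natural boundary of the discriminant series.
\end{abstract}

\maketitle

\section{Introduction and notations}

David Wright \cite{Wr} counted the extensions of a global field with a given abelian Galois group by discriminant, assuming that the characteristic does not divide the order of the group. Over number fields, the continuation of the generating series and the resulting power savings have since been studied by Brandon Alberts \cite{Al}.

For $p$-groups in characteristic $p$, already the completions have infinitely many extensions. Thorsten Lagemann counted the local abelian extensions by discriminant \cite{La1} and the global ones by conductor \cite{La2}, \cite{La3}. Jiazhi He \cite{He} extended the count by conductor to all abelian groups. For the global count by discriminant, Nicolas Potthast \cite{Po} proved an asymptotic formula with a power saving for elementary-abelian groups. Ratko Darda and Takehiko Yasuda \cite{DY} found the growth exponent of the number of torsors under any abelian $p$-group.

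Fabian Gundlach showed that the generating series is rational if one counts by the Artin-Schreier conductor \cite{Gu1}, \cite{Gu2}. He also showed that the discriminant series of $C_3$ over $\F_q(t)$ in characteristic $3$ has a natural boundary \cite[Section 5]{Gu1}. His factorisation exhibits the poles, so this case of our results is essentially his.

Here we find the true size of the error term in Potthast's theorem. We then determine exactly how far the error can be reduced by admitting further main terms.

\subsection{Notations} \hfill \\
Let $F$ be a global function field of characteristic $p$ with constant field $\F_q$ and genus $g_F$. Its zeta function is $\zeta_F(s)=L_F(q^{-s})/((1-q^{-s})(1-q^{1-s}))$, where $L_F$ is a polynomial of degree $2g_F$. The poles of $\zeta_F$ are simple and its zeros have real part $\frac12$ \cite[Theorems 5.9, 5.10]{Ro}.

Let $G=\prod_{i=1}^rC_{p^{e_i}}$ with $e=e_1\ge\dots\ge e_r\ge1$, written additively. We put $\ell(K)=\log_p|K|$ for a $p$-group $K$ and write $\mu$ for the M\"obius function of finite abelian groups \cite{De}. For $X=q^m$, let $Z(F,G;X)$ be the number of Galois extensions of $F$ with group isomorphic to $G$ whose discriminant has norm $X$, and let
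\[
\Phi(F,G;s)=\sum_{m\ge0}Z(F,G;q^m)q^{-ms}.
\]

\subsection{Main results of this article} \hfill \\
By \cite[Theorem 1.1]{Po}, we have
\begin{equation}\label{Pot}
Z(F,C_p^r;X)=P_m(\log X)X^{a}+R(X),\qquad a=\frac{1+r(p-1)}{p(p^r-1)},
\end{equation}
with $R(X)=O(X^{a-1/(p^2(p^r-1))+\epsilon})$. The polynomial $P_m$ depends periodically on $m$. Its degree is at most $b-1$, with equality for at least one residue class, where $b=p-1$ for $r=1$, $b=4$ for $r=p=2$, and $b=1$ otherwise. We leave aside the group $C_2$, whose series is a rational function of $q^{-s}$.

\begin{theorem}\label{Sharp}
Let $G=C_p^r\ne C_2$. Define $a'$ and $b'$ by the following table, where $m_F$ is the largest multiplicity of a root of $L_F$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
 & a' & b'\\ \hline
r=1,\ p=3,\ g_F\ge1 & \frac5{16} & m_F\\
r=1,\ \text{all other cases} & \frac{3(p-2)}{(p-1)(3p-4)} & 1\\
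2\le r<p & \frac{1+r(p-2)}{(p-1)(p^r-1)} & 1\\
3\le p\le r & \frac{r(p-1)}{p^{r+1}-2p+1} & \frac{p^r-1}{p-1}\\
p=2,\ r=2 & \frac13 & 2\\
p=2,\ r=3 & \frac14 & 14\\
p=2,\ r\ge4 & \frac{r}{2^{r+1}-4} & 2^r-1
\end{array}
\]
\begin{enumerate}
\item[a)] We have $R(X)=O\big(X^{a'}(\log X)^{b'-1}\big)$.
\item[b)] If $p=2r-1$ or $G=C_2^3$, assume $\zeta_F(\frac12)\ne0$. Then $O$ cannot be replaced by $o$ in a).
\item[c)] The polynomial $P_m$ has degree $b-1$ and positive leading coefficient whenever $\max\{2,p-1\}$ divides $m$. For all other $m$ we have $Z(F,G;q^m)=0$.
\end{enumerate}
\end{theorem}

The exponent $a'$ is smaller than Potthast's for every group except $C_2^3$, where the two agree. For $C_2^2$, for example, $X^{5/12+\epsilon}$ becomes $X^{1/3}\log X$. The assumption in b) always holds for $F=\F_q(t)$, and it cannot be omitted in general (Remark \ref{Proviso}). Part c) was observed in \cite{Po} for $C_p$ and $C_2^2$.

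For the second result we need a version of Potthast's conductor chains for groups of arbitrary exponent.

\begin{definition}\label{DefArray}
An \emph{array} is a family $c=(c_{i,k})$ of non-negative integers, indexed by $1\le i\le r$ and $0\le k<e_i$, such that $c_{i+1,k}\le c_{i,k}$ and $c_{i,k+1}\le\lceil c_{i,k}/p\rceil$ wherever these entries exist. With $\rho(n)=n-\lceil n/p\rceil$ and $\omega_{i,k}=(p-1)p^{-i}|p^kG|$, we put
\[
\dim c=\sum_{i,k}\rho(c_{i,k}),\qquad d(c)=\sum_{i,k}\omega_{i,k}c_{i,k}.
\]
We compare arrays entrywise, and $c<c'$ means $c\le c'$ and $c\neq c'$. Let $c^*_{i,k}=p^{e-k}$, $D=\dim c^*$, $d_0=d(c^*)$ and
\[
\alpha(G)=\frac D{d_0},\qquad \beta(G)=\max_{0<c<c^*}\frac{\dim c}{d(c)}.
\]
\end{definition}

\begin{theorem}\label{Complete}
Let $G\ne C_2$ be elementary-abelian, or let $p$ be odd and $G$ any non-trivial abelian $p$-group. For every $F$, the series $\Phi(F,G;s)$ continues meromorphically to $\re(s)>\beta(G)$, and the line $\re(s)=\beta(G)$ is its natural boundary. For every $\epsilon>0$ we have
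\begin{equation}\label{Expansion}
Z(F,G;X)=\sum_{s_0}P_{s_0}(\log X)X^{s_0}+O\big(X^{\beta(G)+\epsilon}\big).
\end{equation}
Here $s_0$ runs through the finitely many poles with $\re(s_0)\ge\beta(G)+\epsilon$ modulo $2\pi i/\log q$, and $P_{s_0}$ is a polynomial of degree one less than the order of the pole. No finite sum of terms of this shape approximates $Z(F,G;X)$ with an error $O(X^{\beta(G)-\epsilon})$. In the elementary-abelian case,
\begin{equation}\label{BetaValue}
\beta(C_p^r)=\begin{cases}
\frac{r(p-2)}{(p-1)(p^r-1)}&\text{for } r\le p-2,\\[3pt]
\frac{r(p-1)-1}{p^{r+1}-2p+1}&\text{for } r\ge p-1\ge2,\\[3pt]
\frac{r-1}{2^{r+1}-4}&\text{for } p=2.
\end{cases}
\end{equation}
\end{theorem}

One would like to have Theorem \ref{Complete} for the $2$-groups of exponent at least $4$ as well. For these we only prove \eqref{Expansion} with $\alpha(G)$ in place of $\beta(G)$ (Remark \ref{TwoGroups}), and we do not locate the boundary.

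\subsection{Overview of this article} \hfill \\
In Section \ref{SecLocal}, we count local homomorphisms by their ramification filtration and introduce a shift of filtrations, which removes the dominant pole from the Euler factor. Section \ref{SecEuler} contains the analytic tools. They rest on Estermann's factorisation method \cite{Es}, as does Gundlach's example. The main work is in Section \ref{SecFactor}, where we show that what remains of the Euler factor is governed by the finitely many arrays below $c^*$. In Section \ref{SecGlobal}, we treat the contribution of the class group and of proper subgroups and prove Theorem \ref{Complete}. Theorem \ref{Sharp} is proven in Section \ref{SecSharp}.

\section{Ramification filtrations and conductor arrays}\label{SecLocal}

Fix a place $\idp$ of norm $Q$, with unit groups $U^0\supset U^1\supset\cdots$, which we write additively. By \cite[Lemma 4.1]{Gu1}, we have $U^1=\prod_{p\nmid n}W_n$ with free $\Z_p$-modules $W_n$ of rank $\log_pQ$, in such a way that $U^m=\prod_{p\nmid n}p^{h}W_n$ for $m \ge 1$, where $h=h(m,n)\ge0$ is minimal with $p^hn\ge m$. All homomorphisms are assumed continuous.

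\begin{definition}
A \emph{filtration} is a descending sequence $H=(H_n)_{n\ge0}$ of subgroups of $G$, almost all zero, with $pH_n\subseteq H_{pn}$. It is \emph{admissible} if $H_{pn}=H_{pn+1}+pH_n$ for all $n\ge0$. With $\pi_h=\prod_{0\le j<h}(1-p^j/Q)$, we put
\begin{gather*}
d(H)=\sum_{n\ge0}\big(|G|-[G:H_n]\big),\qquad \dim H=\sum_{p\nmid n}\ell(H_n),\\
N_{H,n}=Q^{\ell(H_n)}\pi_{\ell(H_n/H_{n+1})},\qquad N_H=\prod_{p\nmid n}N_{H,n}.
\end{gather*}
\end{definition}

Thus $N_H$ is a monic polynomial in $Q$ of degree $\dim H$. For admissible $H$, induction on $h$ gives
\begin{equation}\label{Iterate}
H_{p^hn}=H_{p^hn+1}+p^hH_n,
\end{equation}
and in particular $H_0=H_1$.

For $\varphi\colon U^0\to G$, let $H(\varphi)=(\varphi(U^n))_n$. The conductor exponent of a character is the number of $n\ge0$ such that it is non-trivial on $U^n$. By the conductor-discriminant formula, a $G$-extension whose reciprocity map restricts to $\varphi$ therefore has discriminant exponent $d(H(\varphi))$ at $\idp$.

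\begin{lemma}\label{Count}
The filtration $H(\varphi)$ is admissible. An admissible $H$ equals $H(\varphi)$ if and only if $\varphi(W_n)+H_{n+1}=H_n$ for all $n$ prime to $p$. There are exactly $N_H$ such $\varphi$.
\end{lemma}

\begin{proof}
The index of $U^1$ in $U^0$ is prime to $p$. We have $U^{pn}=U^{pn+1}+pU^n$, and $U^m=U^{m+1}+p^hW_n$ for $m=p^hn$ with $p\nmid n$. This gives the admissibility and the necessity of the condition. Conversely, the condition and \eqref{Iterate} give $H_m=H_{m+1}+p^h\varphi(W_n)$, so $H_m=\varphi(U^m)$ by descending induction. Finally, $N_{H,n}$ counts the maps $W_n\to H_n$ which are surjective onto the $\F_p$-vector space $H_n/H_{n+1}$.
\end{proof}

From now on $Q$ is a variable. We define
\[
f(Q,x)=\sum_{H\text{ admissible}}N_Hx^{d(H)},\qquad g(Q,x)=(1-Q^Dx^{d_0})f(Q,x).
\]
A filtration has at most $\ell(G)$ \emph{jumps}, that is, indices $n$ with $H_n\ne H_{n+1}$. Hence the coefficient of $Q^ix^j$ in these series is bounded by a polynomial in $j$. We call a series \emph{rational} if it is a polynomial divided by a product of factors $1-Q^ix^j$ with $j\ge1$. The rationality of $f$ is also noted in \cite[Section 5]{Gu1}.

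\begin{lemma}\label{Rational}
Fix $n_0\ge1$. The sum of $x^{d(H)}\prod_{n\ge n_0,\,p\nmid n}N_{H,n}$ over the admissible $H$ with prescribed $H_0,\dots,H_{n_0}$ is rational. In particular, $f$ and $g$ are rational.
\end{lemma}

\begin{proof}
Fix the chain of subgroups occurring in $H$ and the residues of the jumps modulo $p$. The inclusion $pH_n\subseteq H_{pn}$ needs to be tested only when $n$ is a jump, and then the admissibility only when $pn$ is a jump. So all conditions are Boolean combinations of finitely many linear inequalities in the jumps. The summand is a fixed polynomial in $1/Q$ times a monomial whose exponents are affine functions of the jumps. The claim follows because lattice points in a rational polyhedron have a rational generating function \cite[Section 4.5]{St}.
\end{proof}

Let $V_k=G[p^{k+1}]/G[p^k]$, and let $H_{n,k}\subseteq V_k$ be the image of $H_n\cap G[p^{k+1}]$. We define $c(H)$ by
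\[
c(H)_{i,k}=\big|\{n\ge0:\dim_{\F_p} H_{n,k}\ge i\}\big|.
\]
An array is \emph{ordered} if $c_{j,k}\ge c_{1,k+1}$ wherever these entries exist. It is \emph{strictly ordered} if these inequalities are strict and all entries are positive. It is \emph{reduced} if $c_{i,k}\not\equiv1\bmod p^{e-k}$ for all $i,k$.

\begin{lemma}\label{Array}
For every filtration $H$, the family $c=c(H)$ is an array with $\dim c=\dim H$ and $d(c)\le d(H)$. If $c$ is ordered, then $d(c)=d(H)$. If $H$ is admissible, then $c$ is reduced.
\end{lemma}

\begin{proof}
Multiplication by $p$ maps $H_{n,k+1}$ injectively into $H_{pn,k}$, so $c$ is an array. Since $\rho(m)$ counts the integers in $[0,m)$ prime to $p$, we have $\dim c=\dim H$.

Sorted first by $k$ and then by $i$, the weights $\omega_{i,k}$ are the numbers $(p-1)|G|p^{-h}$ for $1\le h\le\ell(G)$. The sum of the first $\ell(H_n)$ of them is $|G|-[G:H_n]$. This is at least the sum over the $\ell(H_n)$ positions with $c_{i,k}>n$, with equality if $c$ is ordered. Summing over $n$ gives the claims on $d(c)$.

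Finally, \eqref{Iterate} with $h=e-k$ shows that $H_{p^hn}$ and $H_{p^hn+1}$ agree modulo $G[p^k]$. Hence $c_{i,k}\ne p^hn+1$.
\end{proof}

\begin{lemma}\label{Shift}
Let $c$ be ordered. There is a bijection $H\mapsto H^+$ from the admissible filtrations with array $c$ to those with array $c+c^*$. We have $d(H^+)=d(H)+d_0$ and $\dim H^+=\dim H+D$. If $c$ is strictly ordered, then $N_{H^+}=Q^DN_H$.
\end{lemma}

\begin{proof}
If $c(H)$ is ordered, every $H_n$ lies between two consecutive groups $G[p^k]$. Such descending sequences $H$ correspond bijectively to the families of descending sequences $(H_{n,k})_n$ in the $V_k$ with the prescribed dimensions. We claim that $H$ is an admissible filtration if and only if
\begin{equation}\label{Layer}
H_{pn,k}=H_{pn+1,k}+pH_{n,k+1}\qquad\text{for all }n,k.
\end{equation}

Assume \eqref{Layer}. If $v\in H_n$ has order $p^{k+2}$, then $pv$ has a non-zero class in $H_{pn,k}$. So $H_{pn}\supseteq G[p^k]$ and $pv\in H_{pn}$. Thus $H_{pn+1}+pH_n\subseteq H_{pn}$, and both groups have the same image in every $V_k$.

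Conversely, let $H$ be admissible. We may assume $H_{pn+1,k}\ne V_k$, so that $H_{pn+1}\subseteq G[p^{k+1}]$. If $v\in H_{pn}\cap G[p^{k+1}]$ is written as $v'+pv''$ with $v'\in H_{pn+1}$ and $v''\in H_n$, then $v''\in G[p^{k+2}]$. This gives \eqref{Layer}.

Put $H_{n,k}=V_k$ for $n<0$. Then \eqref{Layer} holds trivially for $n<0$, and the system \eqref{Layer} for $n\in\Z$ is invariant under the translation $H^+_{n,k}=H_{n-p^{e-k},k}$. This is the bijection, and Lemma \ref{Array} gives $d(H^+)$ and $\dim H^+$. The number $\ell(H_n/H_{n+1})$ counts the entries of $c$ equal to $n+1$. For strictly ordered $c$, adding $c^*$ preserves these multiplicities and the residues modulo $p$, which gives the last claim.
\end{proof}

We call the filtrations $H^+$ \emph{shifts}. Their arrays are strictly ordered. Summing over admissible $H$, we obtain
\begin{multline}\label{ThreeSums}
g=\sum_{H\text{ not a shift}}N_Hx^{d(H)}+\sum_{c(H)\text{ ordered}}(N_{H^+}-Q^DN_H)x^{d(H)+d_0}\\
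-\sum_{c(H)\text{ not ordered}}Q^DN_Hx^{d(H)+d_0}.
\end{multline}

The \emph{slices} of an array $c$ are the arrays $c^{(v)}\le c^*$ given by
\[
c^{(v)}_{i,k}=\min\big\{p^{e-k},\max\{0,c_{i,k}-vp^{e-k}\}\big\},\qquad v\ge0.
\]
We have $d(c)=\sum_vd(c^{(v)})$. As $p$ divides the entries of $c^*$, we also have $\dim c=\sum_v\dim c^{(v)}$. The slices of a reduced array have no entry $1$.

\section{Meromorphic continuation of Euler products}\label{SecEuler}

The \emph{$\sigma$-defect} of a monomial $Q^ix^j$ is $\sigma j-i$. Let $\beta\ge0$ be rational. A series $h\in1+x\Z[Q][[x]]$ has \emph{slope at most $\beta$} if its monomials have non-negative $\beta$-defect and the coefficient $h_{ij}$ of $Q^ix^j$ is bounded by a polynomial in $j$. It has a unique factorisation
\[
h=\prod_{i,j}(1-Q^ix^j)^{-\gamma_{ij}},\qquad\gamma_{ij}\in\Z,
\]
and $\gamma_{ij}\ne0$ only if $Q^ix^j$ is a product of monomials of $h$. For a finite set $S$ of places, let $E_h^S(s)=\prod_{\idp\notin S}h(\np,\np^{-s})$. We omit $S$ if it is empty.

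\begin{lemma}\label{Estermann}
Let $h$ have slope at most $\beta$.
\begin{enumerate}
\item[a)] For $J\ge1$, we have $E_h^S(s)=\Psi(s)\prod_{j\le J}\prod_i\zeta_F(js-i)^{\gamma_{ij}}$ with $\Psi$ holomorphic in $\re(s)>\beta+1/J$. So $E_h^S$ is meromorphic in $\re(s)>\beta$.
\item[b)] Let $\sigma>\beta$ and let all non-constant monomials of $h$ have $\sigma$-defect at least $1$. Then $E_h^S(s)=\Psi(s)\prod_{\sigma j-i=1}\zeta_F(js-i)^{h_{ij}}$ with $\Psi$ holomorphic in $\re(s)>\sigma-\epsilon$ for some $\epsilon>0$.
\end{enumerate}
In both cases $\Psi$ vanishes only where an Euler factor $h(\np,\np^{-s})$ vanishes.
\end{lemma}

\begin{proof}
The series $h\prod_{j\le J}\prod_i(1-Q^ix^j)^{\gamma_{ij}}$ has slope at most $\beta$ and is congruent to $1$ modulo $x^{J+1}$. At $x=Q^{-s}$ with $\re(s)\ge\beta+1/J$, it is therefore $1+O(Q^{-1-1/J})$, and its Euler product converges absolutely. The factors $1-Q^{i-js}$ do not vanish there. This proves a).

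For b), choose $J$ with $\beta+1/J<\sigma$. A product of two or more non-constant monomials has $\sigma$-defect at least $2$. Zeta factors of defect greater than $1$ have no zeros or poles near $\re(s)\ge\sigma$.
\end{proof}

Put $w=Q^\beta x$ and sort $h=\sum_\delta Q^{-\delta}h_\delta(w)$ by $\beta$-defect. Here $\delta\in B^{-1}\Z_{\ge0}$, where $B$ is the denominator of $\beta$. The series $h_0$ corresponds to the first factor of the ghost polynomial in \cite{dSW}.

\begin{proposition}\label{Criterion}
Let $h$ have slope at most $\beta$ and assume one of the following.
\begin{enumerate}
\item[(i)] The function $h_0$ has a zero in $|w|<1$.
\item[(ii)] The series $h$ is rational, and there is $\delta_0<1$ such that $h_\delta$ is a polynomial for all $\delta\le\delta_0$ and $h_0$ does not divide $h_{\delta_0}$.
\end{enumerate}
Then zeros or poles of $E_h$ accumulate at every point of the line $\re(s)=\beta$.
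\end{proposition}

\begin{proof}
We use the variable $u=q^{\beta-s}$ and index the zeta factors and their exponents by $(\delta,j)$, where $\delta=\beta j-i$. In the disc $|u|<1$, the function $\zeta_F(js-i)$ has its poles at $u^j=q^{\delta-1}$ and its zeros on $|u|^j=q^{\delta-1/2}$. So only $\delta<1$ matters. Write $\log h=\sum_\delta Q^{-\delta}l_\delta(w)$. Then $l_0=\log h_0$, and for $\delta>0$ the series $l_\delta$ is $h_\delta/h_0$ plus a polynomial in the $h_{\delta'}/h_0$ with $0<\delta'<\delta$. Inversion with the classical M\"obius function gives
\begin{equation}\label{Moebius}
\sum_j\gamma_{\delta,j}w^j=\sum_{k\ge1}\frac{\mu(k)}k\,l_{\delta/k}(w^k).
\end{equation}

\underline{Case (i):} Let $R<1$ be the least modulus of a zero of $h_0$. By \eqref{Moebius}, we have $|\gamma_{\delta,j}|\le R^{-j(1+o(1))}$ for $\delta<1$ and $j\gamma_{0,j}=-\sum_\xi\xi^{-j}+o(R^{-j})$, where $\xi$ runs through the zeros of modulus $R$ with multiplicity. By Dirichlet's approximation theorem, there are infinitely many $j$ such that all $\xi^j$ have argument close to $0$.

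For these $j$, the factor $(0,j)$ contributes zeros of order $\gg R^{-j}/j$ at all solutions of $u^j=1/q$. Another factor $(\delta',j')$ meets this circle only if $j'=(1-\delta')j$ or $j'=(\frac12-\delta')j$. Then $j'\le(1-\frac1{2B})j$, so the total order of these factors is $o(R^{-j}/j)$. Hence $E_h$ vanishes at all solutions of $u^j=1/q$ for infinitely many $j$.

\underline{Case (ii):} We may assume that (i) fails. By Kronecker's theorem, the zeros of $h_0$ are then roots of unity. Let $\kappa\le\delta_0$ be minimal with $h_0\nmid h_\kappa$. By \eqref{Moebius}, $\sum_j\gamma_{\kappa,j}w^j$ differs from $h_\kappa/h_0$ by a polynomial. So $\gamma_{\kappa,j}\ne0$ for all large $j$ in some arithmetic progression.

Let $t>2B$ be a large prime, so that this progression contains multiples of $t$. Among the pairs $(\delta,j)$ with $\delta<1$, $t\mid j$ and $\gamma_{\delta,j}\ne0$, take those which maximise $(1-\delta)/j$, and of these the one with the largest $j$. Put $R=q^{(\delta-1)/j}$.

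If another factor $(\delta',j')$ with non-zero exponent meets the circle $|u|=R$, then $(1-\delta)j'$ equals $(1-\delta')j$ or $(\frac12-\delta')j$. In both cases $t\mid j'$. The second case contradicts the maximality of $(1-\delta)/j$. In the first case $j'<j$, so the factor is regular and non-zero at $R\xi$ for every primitive $j$-th root of unity $\xi$. Hence $R\xi$ is a zero or a pole of $E_h$, unless an Euler factor vanishes there.

For $|w|\le R$, we have $|h_0(w)|\gg j^{-C}$ and $|h-h_0(w)|\ll Q^{-1/B}j^C$ with a constant $C$. So an Euler factor can vanish on $|u|=R$ only if $\deg\idp\ll\log j$. It depends only on $\deg\idp$ and has $O(\deg\idp)$ zeros, as $h$ is rational. This excludes $O(\log^2j)$ points, whereas a fixed arc contains $\gg j^{1/2}$ primitive $j$-th roots of unity for large $j$. Letting $t\to\infty$ completes the proof.
\end{proof}

\section{The Euler factors}\label{SecFactor}

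We write $\alpha=\alpha(G)$ and $\beta=\beta(G)$. The goal of this section is the following.

\begin{proposition}\label{MainFactor}
For $G$ as in Theorem \ref{Complete}, the series $g$ has slope at most $\beta$ and satisfies (i) or (ii) of Proposition \ref{Criterion}. Moreover, \eqref{BetaValue} holds.
\end{proposition}

\subsection{Inequalities for arrays} \hfill \\
Let $p$ be odd. For real $s>0$, we put
\[
\Delta_s(c)=s\,d(c)-\dim c,\qquad\eta=-\Delta_s(c^*),\qquad\lambda_{i,k}=s\,\omega_{i,k},\qquad\lambda=\lambda_{r,0}.
\]
Note that $\lambda_{i,k}\le\lambda/p$ for $k\ge1$. Let $c^\flat$ be the array obtained from $c^*$ by lowering the entry $(r,0)$ by one. For $e=1$, let $c^\circ=(p-1,\dots,p-1)$.

\begin{lemma}\label{Loss}
Assume $\sum_i\lambda_{i,0}<r$, which holds for $s\le\alpha$. Then $\lambda<1$, and $\lambda<\frac12$ if $r\ge2$. Let $c<c^*$ be an array.
\begin{enumerate}
\item[a)] If $c_{1,0}=p^e$, then $\Delta_s(c)+\eta\ge1-\lambda$, with equality only for $c=c^\flat$. If in addition $c_{i,k}<p^{e-k}$ for some $k\ge1$, then $\Delta_s(c)+\eta\ge1-\lambda/p$.
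\item[b)] If $e=1$, $c_{1,0}\ge2$ and $c\ne c^\flat,c^\circ$, then $\Delta_s(c)>\min\{\Delta_s(c^\flat),\Delta_s(c^\circ)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le\alpha$ we have $p^e\sum_i\lambda_{i,0}\le sd_0\le D<rp^e$. Let $\bar\lambda_j$ be the mean of $\lambda_{j,0},\dots,\lambda_{r,0}$. Then $\lambda\le\bar\lambda_1<1$, and for $j\ge2$
\[
\bar\lambda_j\le\bar\lambda_2<\frac r{r-1}\cdot\frac{p^{r-1}-1}{p^r-1}\le\frac12.
\]
With $t=c^*-c$ and $\psi(n)=n-\lfloor n/p\rfloor$, we have
\[
\Delta_s(c)+\eta=\sum_{i,k}\big(\psi(t_{i,k})-\lambda_{i,k}t_{i,k}\big).
\]
For $n\ge1$ we have $\psi(n)\ge(n+1)/2$. So $\psi(n)-\nu n\ge1-\nu$ for $\nu<\frac12$, with equality only for $n=1$.

a) Each non-zero $t_{i,k}$ with $k\ge1$ contributes at least $1-\lambda/p$. Let $j\ge2$ be minimal with $t_{j,0}>0$, if it exists. As $t_{i,0}$ increases and $\lambda_{i,0}$ decreases with $i$, Chebyshev's sum inequality allows us to replace $\lambda_{i,0}$ by $\bar\lambda_j$ for $i\ge j$. So the terms with $k=0$ contribute at least $(r-j+1)(1-\bar\lambda_j)$. This is $1-\lambda$ for $j=r$ and exceeds $1$ otherwise.

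b) Write $t_i=t_{i,0}$. By a), we may assume $1\le t_1\le p-2$. Then $\psi(t_i)-t_1\ge(t_i-t_1)/2$, and Chebyshev's inequality gives
\[
\Delta_s(c)+\eta\ge t_1\Big(r-\sum_i\lambda_{i,0}\Big)+\sum_{i\ge2}\big(\tfrac12-\bar\lambda_2\big)(t_i-t_1).
\]
This exceeds $r-\sum_i\lambda_{i,0}=\Delta_s(c^\circ)+\eta$ unless $c=c^\circ$.
\end{proof}

For an array $0<c\le c^*$, we put $n=c_{1,0}$, $n_k=\lceil n/p^k\rceil$, $y=n/p^e$ and
\[
J_i=1-p^{-e_i},\qquad Y_i=J_in-\sum_k\rho(c_{i,k}).
\]

\begin{lemma}\label{Master}
Let $s\le\alpha$ and $\theta=1-\lambda/2$. There is a number $\tau$ such that
\begin{equation}\label{MasterIneq}
\Delta_s(c)\ge\theta Y_1-\eta y+\tau Y_j\qquad\text{for all }0<c\le c^*,\ 2\le j\le r,
\end{equation}
where the last term is omitted for $r=1$. For $r\ge2$, it satisfies $\tau>\frac38$ and $1-\lambda<\frac53\tau$, and also $\tau>\frac12$ if $e_2=e$ and $s<\alpha$. Furthermore,
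\begin{gather}
Y_1\ge1-y,\qquad Y_i\ge\rho(n_k)-\rho(c_{i,k})\ge0,\label{Y1}\\
Y_i\ge(1-\tfrac1p)n_k-\rho(c_{i,k})\qquad\text{if }c_{i,k}\le n_k/p.\label{Y2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $i$. Put $\delta_l=\lceil c_{i,l}/p\rceil-c_{i,l+1}\ge0$ for $0\le l<e_i-1$. Then
\[
c_{i,0}p^{-k}-c_{i,k}\le\sum_{l<k}\delta_lp^{l+1-k},\qquad\sum_k\rho(c_{i,k})=c_{i,0}-\sum_l\delta_l-\lceil c_{i,e_i-1}/p\rceil.
\]
Hence $R_i:=J_ic_{i,0}-\sum_k\rho(c_{i,k})\ge\sum_l\delta_l(1-p^{l+1-e_i})\ge0$, and
\[
\sum_{k\ge1}\lambda_{i,k}(c_{i,0}p^{-k}-c_{i,k})\le\frac\lambda{p-1}\sum_l\delta_l(1-p^{l+1-e_i})\le\frac\lambda{p-1}R_i.
\]
Let $\Lambda_i=\sum_k\lambda_{i,k}p^{-k}$ and $M_j=\sum_{i\ge j}(J_i-\Lambda_i)$, so that $M_1=\eta/p^e\ge0$. Summation by parts gives
\begin{equation}\label{Abel}
\Delta_s(c)\ge-\eta y+\sum_{j\ge2}M_j(c_{j-1,0}-c_{j,0})+\Big(1-\frac\lambda{p-1}\Big)\sum_iR_i.
\end{equation}
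We have $Y_j=J_j(n-c_{j,0})+R_j$, and the $J_j$ are non-increasing. So \eqref{MasterIneq} follows if $0<\tau\le\theta$ and $M_j\ge\tau J_j$ for all $j\ge2$. To find $\tau$, we use $\frac23\le J_i<1$, $\Lambda_{i+1}\le\Lambda_i/3$ and $\sum\Lambda_i\le\sum J_i$.

For $r=2$, take $\tau=1-\Lambda_2/J_2\le1-\lambda$. We have $\Lambda_2\le(J_1+J_2)/4$, with strict inequality for $s<\alpha$. This gives both lower bounds for $\tau$. Moreover $\Lambda_2\le\frac32\lambda J_2$, so $1-\lambda\le\frac13+\frac23\tau<\frac53\tau$.

For $r\ge3$, take $\tau=\frac35<\theta$. We have $\Lambda_r<2r/(3^r-1)\le\frac3{13}<\frac25J_r$, which settles $j=r$. Furthermore,
\[
\sum_{i\ge2}\Lambda_i\le\frac13\sum_{i\ge1}J_i\le\frac7{12}\sum_{i\ge2}J_i.
\]
As $\Lambda_i/J_i$ is decreasing, the outer inequality also holds for the sums over $i\ge j$. For $2\le j<r$, this gives $M_j\ge\frac5{12}(J_j+J_{j+1})\ge\frac{25}{36}J_j>\tau J_j$.

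The inequalities \eqref{Y1} follow from $c_{i,l}\le n_l$ and $\sum_{l<k}\rho(n_l)=n-n_k$. For \eqref{Y2}, the proof of $R_i\ge0$, applied to the entries with $l>k$, gives $\sum_{l>k}\rho(c_{i,l})\le(1-p^{k+1-e_i})n_k/p$. We combine this with $\sum_{l<k}\rho(c_{i,l})\le n-n_k$ and $J_in\ge n-p^{k-e_i}n_k$.
\end{proof}

For $s=\alpha$ we have $\eta=0$. So $\Delta_\alpha(c)\le0$ forces all $Y_i$ to vanish, and then $c=c^*$ by \eqref{Y1}. Therefore $\beta<\alpha$. Also $\beta>0$, since $\dim c^\flat=D-1>0$. We now take $s=\beta$ and write $\Delta=\Delta_\beta$. Then $\Delta(c)\ge0$ for all $c<c^*$, and the case $c=c^\flat$ gives
\[
0<\eta\le1-\lambda<\theta.
\]

\begin{lemma}\label{Key}
Let $c$ be an array.
\begin{enumerate}
\item[a)] If $0<c\le c^*$ and $c_{j,k}<p^{e-k}/2$ for some $j,k$, then $\Delta(c)>0$.
\item[b)] If $c$ is reduced and not ordered, then $\Delta(c)>1$.
\item[c)] If neither $c\le c^*$ nor $c\ge c^*$, then $\Delta(c)>1-\eta$.
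\end{enumerate}
\end{lemma}

\begin{proof}
a) For $y\le\frac12$ we have $\Delta(c)\ge\theta(1-y)-\eta y>0$. Let $y>\frac12$. The interval $[c_{j,k},n_k)$ contains $(p^{e-k}-1)/2$, and for $y>\frac34$ it also contains $(p^{e-k}+1)/2$. Both numbers are prime to $p$, so $Y_j\ge\max\{1,2(2y-1)\}$ by \eqref{Y1}. For $j=1$ we obtain $\Delta(c)\ge\theta-\eta y>0$. For $j\ge2$ we obtain $\Delta(c)\ge(2\tau-\eta)(2y-1)>0$.

b) Choose $j,k$ with $c_{j,k}<c_{1,k+1}$. Then $j\ge2$ and $k\le e-2$.

First let $c\le c^*$. From $2\le c_{1,k+1}\le\lceil n_k/p\rceil$ we get $n_k\ge4$ and $c_{j,k}\le(n_k-1)/p$. By \eqref{Y2}, we have $Y_j\ge\frac23n_k$ for $n_k\le6$, $Y_j\ge\frac23n_k-1$ for $7\le n_k\le9$, and $Y_j\ge\frac23(n_k-c_{j,k})\ge\frac{14}3$ for $n_k\ge10$. As $y\le\min\{1,n_k/9\}$, all three cases give $Y_j\ge\frac{13}3y+\frac23(1-y)$. Since $1+\eta<\frac{13}3\tau$ and $1-\theta<\frac14<\frac23\tau$, we conclude
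\[
\Delta(c)-1\ge\tau Y_j-(1+\eta)y-(1-\theta)(1-y)>0.
\]

In general, let $u=\lfloor c_{j,k}/p^{e-k}\rfloor$. At most $u$ slices equal $c^*$, and all others have $\Delta\ge0$. If $u=0$, then $c^{(0)}$ or $c^{(1)}$ is not ordered, and we are done. If $u\ge1$, the slices $c^{(v)}$ with $u<v\le pu$ vanish at $(j,k)$ but not at $(1,k+1)$. They are not ordered, so $\Delta(c)>(p-1)u-\eta u>1$.

c) We have $c_{1,0}>p^e$, and $c_{j,k}<p^{e-k}$ for some $j,k$. No slice equals $c^*$. So it suffices to show $L+\Delta(c^{(1)})>1$ for $L=\Delta(c^{(0)})+\eta$. We apply Lemma \ref{Loss} a) to $c^{(0)}$ and Lemma \ref{Master} to $c^{(1)}$. The latter is non-zero and vanishes at $(j,k)$, so it has $Y_j\ge\frac23n_k$ by \eqref{Y2}.

If $j=1$, then $k\ge1$, so $L>\frac23$. As $y\le n_k/3$, we have $\Delta(c^{(1)})\ge n_k(2\theta-\eta)/3\ge\frac13$.

If $j\ge2$, then $L\ge1-\lambda\ge\max\{\eta,\frac12\}$. For $k\le e-2$ we have $Y_j\ge6y$. For $k=e-1$ we have $Y_j\ge2y$ and $e_2=e$. In both cases $\tau Y_j>y$, and so $L+\Delta(c^{(1)})>(L+\theta)(1-y)+y\ge1$.
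\end{proof}

\subsection{The Euler factor in odd characteristic}

\begin{proof}[Proof of Proposition \ref{MainFactor} for odd $p$]
We determine the monomials of $\beta$-defect at most $1-\eta$ in \eqref{ThreeSums}. Let $H$ be admissible and $c=c(H)$. By Lemma \ref{Array}, the leading monomial of $N_Hx^{d(H)}$ has defect at least $\Delta(c)$, and the others have defect at least $\Delta(c)+1$.

If $H$ is not a shift, then $c<c^*$, or $c$ is incomparable with $c^*$, or $c-c^*$ is a reduced array which is not ordered. In the last two cases $\Delta(c)>1-\eta$ by Lemma \ref{Key}. So the first sum contributes only $1$ and leading monomials with $0<c<c^*$. These have non-negative defect and positive coefficient. Their arrays are ordered by Lemma \ref{Key} b), so their degree in $x$ is $d(c)<d_0$. The third sum contributes nothing, again by Lemma \ref{Key} b).

In the second sum, a term vanishes if $c$ is strictly ordered. Otherwise its monomials have defect at least $\Delta(c)+1-\eta$, and $H$ is not a shift. An array $c\le c^*$ with $c_{i,k}>p^{e-k}/2$ for all $i,k$ is strictly ordered. So Lemma \ref{Key} a) and the previous paragraph give $\Delta(c)>0$ unless $H=0$. The term $H=0$ contributes $Q^{D-1}x^{d_0}$, of defect $1-\eta$, with a negative coefficient.

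Thus $g$ has slope at most $\beta$, and $g_\delta$ is a polynomial for $\delta\le1-\eta$. The polynomial $g_{1-\eta}$ has degree $d_0$ and negative leading coefficient, and its other coefficients are non-negative. The polynomial $g_0-1$ has non-negative coefficients, and by Lemma \ref{Key} a) its terms have degree greater than $d_0/2$.

Next we show $g_0\ne1$. Let $0<c<c^*$ satisfy $\Delta(c)=0$. It is ordered by Lemma \ref{Key} a). The decomposition $G=\prod C_{p^{e_i}}$ gives bases of the $V_k$, indexed by $i$ and compatible with multiplication by $p$. Let $H_{n,k}$ be spanned by the basis vectors with $c_{i,k}>n$. If \eqref{Layer} fails, there is an entry $c_{i,k}=pn+1$ such that $c_{i,k+1}$ is at most $n$ or does not exist. Take $i$ maximal and lower this entry by one. The result is an array with the same dimension and smaller $d$, which contradicts the definition of $\beta$. So $H$ is admissible and contributes to $g_0$.

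Suppose $g_{1-\eta}=g_0h$ with a polynomial $h$. Then $\deg h<d_0/2$, so the coefficients of $h$ agree with those of $g_{1-\eta}$ in these degrees and are non-negative. Then $g_0h$ has no negative coefficient, a contradiction. With Lemma \ref{Rational}, this proves (ii).

For $e=1$, Lemma \ref{Loss} b) shows that $\beta$ is attained at $c^\circ$ or $c^\flat$. These give the first two fractions in \eqref{BetaValue}, whose difference has the sign of $(p-1-r)\frac{p^r-1}{p-1}-r(p-2)$. This is non-negative exactly for $r\le p-2$, as one sees directly for $r\le2$ and from $p^{r-1}\ge rp$ for $r\ge3$.
\end{proof}

\subsection{The Euler factor of $C_2^r$}

\begin{proof}[Proof of Proposition \ref{MainFactor} for $p=2$]
Here admissibility means $H_{2n}=H_{2n+1}$. Put $A_k=Q^kx^{2^{r+1}-2^{r+1-k}}$, the monomial of the array $(2,\dots,2,0,\dots,0)$ with $k$ non-zero entries. As $k/(1-2^{-k})$ is strictly increasing and $\rho(1)=0$, the maximum $\beta$ is attained only for $k=r-1$. This gives \eqref{BetaValue}.

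Let $f_k$ be the part of $f$ in which $H_0$ is a fixed subgroup of rank $k$. Splitting off $H_0=H_1$ gives, with Gaussian binomials,
\begin{equation}\label{Recursion}
f_0=1,\qquad(1-A_k)f_k=A_k\sum_{l<k}\binom kl_2\pi_{k-l}f_l\quad(k\ge1).
\end{equation}
Since $f=\sum_k\binom rk_2f_k$, it follows that
\begin{equation}\label{gTwo}
g=\sum_{l<r}\binom rl_2f_l\cdot\big(1+A_r(\pi_{r-l}-1)\big).
\end{equation}
The monomials $A_r/Q$ and $A_l$ for $0<l<r-1$ have positive $\beta$-defect. So $g$ has slope at most $\beta$ and $g_0=1+(2^r-1)A_{r-1}/(1-A_{r-1})$. This vanishes at $A_{r-1}=-1/(2^r-2)$, which proves (i).
\end{proof}

\section{Arbitrary base fields}\label{SecGlobal}

We decompose $\Phi(F,G;s)$ into Euler products as Wright does, in the form used by Gundlach \cite[Sections 3 and 6]{Gu2}. Write the $p$-part of $\Pic^0_F$ as $\bigoplus_j\Z/p^{k_j}\Z$ with $k_j\ge1$, and represent the generators by ideles $a_j$. Choose $z_j\in F^\times$ such that $u_j=z_ja_j^{p^{k_j}}$ is a unit at every place. For a subgroup $G'\le G$ and a tuple $\chi=(\chi_j)$ of characters of the groups $G'/p^{k_j}G'$, let
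\[
E_{G',\chi}(s)=\prod_\idp\ \sum_{\varphi\colon U^0_\idp\to G'}\ \prod_j\chi_j(\varphi(u_{j,\idp}))\,\np^{-d(H(\varphi))s}.
\]

\begin{proposition}\label{Decomposition}
For $\re(s)$ large, we have
\[
\Phi(F,G;s)=\frac1{|\Aut(G)|}\sum_{G'\le G}\mu(G/G')\,|G'|\sum_\chi E_{G',\chi}(s).
\]
\end{proposition}

\begin{proof}
By class field theory, each $G$-extension corresponds to $|\Aut(G)|$ surjections from the idele class group to $G$. M\"obius inversion reduces the count to that of all homomorphisms to the subgroups $G'$. A homomorphism $\varphi\colon\prod_\idp U^0_\idp\to G'$ is trivial on $\F_q^\times$. As $\Pic_F\cong\Z\times\Pic_F^0$, it extends to the idele class group if and only if $\varphi(u_j)\in p^{k_j}G'$ for all $j$. In that case it has $|G'|\prod_j|G'/p^{k_j}G'|$ extensions. Orthogonality of characters gives the claim.
\end{proof}

The term with $G'=G$ and trivial $\chi$ is
\[
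E_f(s)=\zeta_F(d_0s-D)E_g(s).
\]
We call all other $E_{G',\chi}$ \emph{minor terms}. For these, $G''=\bigcap_j\ker\chi_j\le G'$ is a proper subgroup of $G$. In the next proof, the use of differentials is due to Lagemann \cite[Lemma 4.4]{La2}, and the completion of the $u_j$ to a basis appears in \cite[Section 5]{Gu2}.

\begin{lemma}\label{Twisted}
Outside a finite set $S$ of places, the Euler factors of $E_{G',\chi}$ are given by the series
\begin{equation}\label{TwistedFactor}
f_{G',G''}=\sum_{\substack{H\text{ admissible}\\H_0\subseteq G'}}\ \sum_{H_2\subseteq K\subseteq H_1\cap G''}\mu(H_1/K)\,Q^{\ell(K)}x^{d(H)}\prod_{n\ge2,\ p\nmid n}N_{H,n}.
\end{equation}
For $\idp\in S$, the Euler factor is rational in $q^{-s}$, and there is $n_0$ such that only filtrations with $H_{n_0}\subseteq G''$ contribute to it.
\end{lemma}

\begin{proof}
Let $z=\prod z_j^{m_j}$ with $0\le m_j<p$ not all zero. Then $z$ is not a $p$-th power, as otherwise the class of $\prod a_j^{m_jp^{k_j-1}}$ in $\Pic_F$ would be trivial. So $dz/z\ne0$. At each place, this differential is the logarithmic derivative of $\prod u_{j,\idp}^{m_j}$. If this unit is a $p$-th power modulo $U^{n_0}$, then $dz/z$ vanishes to order at least $n_0-1$. Hence the $u_{j,\idp}$ are linearly independent in $U^0/(pU^0+U^{n_0})$ for some $n_0$, and $n_0=2$ is possible outside a finite set $S$.

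We project the $u_{j,\idp}$ to $U^1=U'\times U''$, where $U'=\prod_{n<n_0}W_n$ and $U''=\prod_{n\ge n_0}W_n$. Their components in $U'$ are part of a $\Z_p$-basis. So there is a homomorphism $\vartheta\colon U'\to U''$ which sends these to their components in $U''$. The automorphism $(u',u'')\mapsto(u',u''-\vartheta(u'))$ preserves every $U^m$. We may therefore assume $u_{j,\idp}\in U'$.

By Lemma \ref{Count}, the sum over all $\varphi$ with $H(\varphi)=H$ is now $\prod_{n\ge n_0,\,p\nmid n}N_{H,n}$ times a number depending only on $H_0,\dots,H_{n_0}$. Lemma \ref{Rational} gives the rationality. Adding a homomorphism $U'\to H_{n_0}$ to $\varphi$ does not change $H(\varphi)$, so the sum vanishes unless $H_{n_0}\subseteq G''$.

For $n_0=2$, we detect the condition $\varphi(W_1)+H_2=H_1$ by M\"obius inversion over the groups $K$ between $H_2$ and $H_1$. The character sum over all maps $W_1\to K$ is $Q^{\ell(K)}$ if $K\subseteq G''$ and zero otherwise.
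\end{proof}

Let $\beta'\le\beta$ be the maximum of $\dim c/d(c)$ over the arrays $0<c<c^*$ with a zero entry, and $\beta'=0$ if there is none.

\begin{proposition}\label{Minor}
Let $G$ be as in Theorem \ref{Complete}. For a minor term, $f_{G',G''}$ has slope at most $\beta'$, and the Euler factors at $S$ are holomorphic in $\re(s)>\beta'$. Every minor term is meromorphic in $\re(s)>\beta-\epsilon$ for some $\epsilon>0$.
\end{proposition}

\begin{proof}
For a pair $(H,K)$ in \eqref{TwistedFactor}, let $c$ be the array of the filtration $(K,K,H_2,H_3,\dots)$. The monomials $Q^ix^j$ of this pair satisfy $i\le\dim c$ and $j\ge d(c)$, and $j=d(c)$ forces $K=H_1$. As $K\ne G$, the array $c$ has a zero entry, and so have its slices. Hence $i\le\beta'j$.

If $H_{n_0}\ne G$, then $c(H)$ has an entry which is at most $n_0$. All but boundedly many slices then have a zero entry, so $\dim H\le\beta'd(H)+O(1)$. This gives the holomorphy at $S$.

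For odd $p$ we have $\beta'<\beta$ by Lemma \ref{Key} a), and Lemma \ref{Estermann} gives the last claim. For $G=C_2^r$, the series $f_{G',G''}$ is a combination of the $f_l$ with $l\le\ell(G'')$ with polynomial coefficients. By \eqref{Recursion},
\begin{equation}\label{hTwo}
h=f_{G',G''}\prod_{1\le l\le\ell(G'')}(1-A_l)
\end{equation}
is a polynomial. Non-constant monomials of $\beta$-defect zero arise in \eqref{TwistedFactor} only if $\ell(G'')=r-1$ and $K$ and all non-zero $H_n$ equal $G''$. In that case the part of defect zero is $1/(1-A_{r-1})$. So all non-constant monomials of $h$ have positive $\beta$-defect, and $E_h^S$ continues beyond $\re(s)=\beta$. The minor term differs from $E_h^S$ by a rational function of $q^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Complete}]
By Proposition \ref{MainFactor}, Lemma \ref{Estermann} and Proposition \ref{Criterion}, the function $E_f$ is meromorphic in $\re(s)>\beta$ and cannot be continued meromorphically to any point of $\re(s)=\beta$. By Propositions \ref{Decomposition} and \ref{Minor}, the same holds for $\Phi(F,G;s)$. The residue theorem in the variable $q^{-s}$ gives \eqref{Expansion}, see \cite[Theorem IV.10]{FS}. An approximation with error $O(X^{\beta-\epsilon})$ would write $\Phi(F,G;s)$ as a rational function of $q^{-s}$ plus a function holomorphic in $\re(s)>\beta-\epsilon$, which is impossible.
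\end{proof}

\begin{remark}\label{TwoGroups}
Let $G$ be any abelian $2$-group and $s=\alpha$. The proofs of $\lambda<1$ and of \eqref{Abel} remain valid. We have $M_1=0$, and $\Lambda_i/J_i$ decreases because $\Lambda_{i+1}\le\Lambda_i/2$ and $\frac12\le J_i<1$. So all $M_j$ are non-negative, and $\Delta_\alpha\ge0$ on all slices. Hence every series \eqref{TwistedFactor} has slope at most $\alpha$. By Lemmas \ref{Estermann} and \ref{Twisted}, $\Phi(F,G;s)$ is meromorphic in $\re(s)>\alpha$, and \eqref{Expansion} holds with $\alpha$ in place of $\beta$.
\end{remark}

\section{Asymptotics of elementary-abelian extensions}\label{SecSharp}

Let $G=C_p^r\ne C_2$. Then $D=r(p-1)$, $d_0=p(p^r-1)$, and all arrays are ordered.

\begin{proof}[Proof of Theorem \ref{Sharp} a) and b)]
In all cases $a'>\beta$. The main term of \eqref{Pot} is the contribution of the line $\re(s)=a$ to \eqref{Expansion}. We show that $\Phi(F,G;s)$ has no poles in $a'<\re(s)<a$, that its poles on $\re(s)=a'$ have order at most $b'$, and that one of them has order $b'$ under the assumption of b). This suffices, since a non-zero trigonometric polynomial in $m$ does not tend to zero.

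\underline{Case 1: Let $r\ge2$ and $G\ne C_2^2$.} We first show that $a'$ is the maximum of $(1+\dim c)/d(c)$ over the reduced arrays $0<c<c^*$, and that exactly $b'$ admissible filtrations attain it.

For odd $p$, the values at $c^\circ$ and $c^\flat$ are the third and fourth entries of the table. Both satisfy $(p^r-1)s<r$, so Lemma \ref{Loss} b) applies at the larger one and excludes all other arrays. The difference of the two values has the sign of $(p-r)\frac{p^r-1}{p-1}-1-r(p-2)$. This is positive for $2\le r<p$ and negative for $r\ge p$. There is one filtration with array $c^\circ$, and there is one with array $c^\flat$ for each hyperplane in $G$.

For $p=2$, the values are $(k+1)/(2^{r+1}-2^{r+1-k})$ with $1\le k<r$. They agree for $k=1,2$ and increase strictly from then on. The maximum is attained by $7+7$ filtrations for $r=3$ and by $2^r-1$ filtrations for $r\ge4$.

Next, we compute
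\[
d_0a'-D=\begin{cases}
(p-r)/(p-1)&\text{for }2\le r<p,\\
(p-1)a'&\text{for }3\le p\le r,\\
r/(2^r-2)&\text{for }p=2.
\end{cases}
\]
The second value is the number $\lambda<\frac12$ of Lemma \ref{Loss}. So $0<d_0a'-D<1$, and the value $\frac12$ occurs exactly for $p=2r-1$ and for $G=C_2^3$. Hence $\zeta_F(d_0s-D)$ is holomorphic in $a'\le\re(s)<a$. Under the assumption of b), it does not vanish at $s=a'$.

Now consider the $a'$-defects in \eqref{ThreeSums}. The third sum is empty, and the monomials of the second sum have defect at least $1+d_0a'-D>1$. In the first sum no slice equals $c^*$, so each non-zero slice contributes at least $1$. Defect exactly $1$ occurs only for the leading monomials of the $b'$ filtrations above. By Lemma \ref{Estermann} b), $E_g$ is holomorphic in $\re(s)>a'$, with poles of order at most $b'$ on the boundary. Its Euler factors are positive at $s=a'>\alpha$, so the order at this point is exactly $b'$.

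For a minor term, we apply the same argument to the filtrations $(K,K,H_2,\dots)$, which are admissible here. Pairs with $K=0\ne H_1$ give monomials of defect greater than $\dim H\ge1$. So all non-constant monomials of \eqref{TwistedFactor} have defect at least $1$, and equality requires $K=H_1\subseteq G''$ with $H$ among the $b'$ filtrations. For odd $p$ this is impossible. For $p=2$ it leaves at most $4$ filtrations if $r=3$ and at most one if $r\ge4$. So the minor terms are holomorphic in $\re(s)>a'$, and their poles on the boundary have order less than $b'$.

\underline{Case 2: Let $G=C_2^2$.} With $y=x^2$, equations \eqref{Recursion} and \eqref{gTwo} give
\begin{align*}
(1-Qy^2)g&=1+(2Q-3)y^2+(2-3Q)y^3+Qy^5\\
&=(1-y)^2(1+2y+2Qy^2+Qy^3).
\end{align*}
The monomials $Q^iy^j$ in the factorisation of this polynomial have $2i\le j$ and $j\ge2$. Those with $(i+1)/(2j)\ge\frac13$ are $Qy^2$, $Qy^3$, $Q^2y^4$ and $Q^3y^6$, with exponents $2$, $-3$, $-3$ and $2$. By Lemma \ref{Estermann} a),
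\[
E_f(s)=\frac{\zeta_F(6s-2)\,\zeta_F(4s-1)^3\,\zeta_F(12s-3)^2}{\zeta_F(6s-1)^3\,\zeta_F(8s-2)^3}\,\Psi(s),
\]
where $\Psi$ is holomorphic near $\re(s)\ge\frac13$ and vanishes only at zeros of Euler factors.

The zeros of the denominator have real part at most $\frac5{16}$. The poles of $\zeta_F(6s-2)$ on $\re(s)=\frac13$ are cancelled by $\zeta_F(6s-1)^{-3}$. So the poles in $\frac13\le\re(s)<\frac12$ lie on $\re(s)=\frac13$ and have order at most $2$.

At $q^{-2s}=-q^{-2/3}$, the factor $\zeta_F(12s-3)^2$ has a double pole, and the other zeta factors are finite and non-zero. The Euler factors are evaluated at $y=\pm Q^{-2/3}$, where
\[
1+2y+2Qy^2+Qy^3\ge(1-Q^{-1})+2(Q^{-1/3}-Q^{-2/3})>0.
\]
So $E_f$ has a double pole at this point.

For a minor term, the non-constant monomials of \eqref{hTwo} have $2i<j$ and $j\ge2$. Only $Qy^3$ satisfies $(i+1)/(2j)\ge\frac13$, and its coefficient is $0$ or $-1$ by \eqref{TwistedFactor}. So the minor terms have no poles in $\frac13\le\re(s)<\frac12$.

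\underline{Case 3: Let $r=1$.} Put $n=p-1$, $y=x^n$ and $\sigma=ns$. By \eqref{ThreeSums},
\[
g=1+(Q-1)\sum_{j=2}^{p-1}Q^{j-2}y^j-Q^{p-2}y^p=(1-y)\big(1+v(u+\dots+u^n)\big)
\]
with $u=Qy$ and $v=1/Q$. Write the last factor as $\prod(1-v^ku^j)^{-\gamma(k,j)}$, where $j\le kn$. Comparing coefficients modulo $v^3$ gives $\gamma(1,j)=1$ for $1\le j\le n$ and $\gamma(2,j)\le0$. The terms with $j=kn$ come from $1+vu^n=(1-v^2u^{2n})/(1-vu^n)$, so $\gamma(2,2n)=-1$ and $\gamma(k,kn)=0$ for $k\ge3$. Those with $j=kn-1$ come from $vu^{n-1}/(1+vu^n)$, so $\gamma(k,kn-1)=(-1)^{k-1}$. The zeta factors of $E_f$ are therefore
\[
\prod_{j=2}^p\zeta_F(j\sigma-j+1)\prod_{k\ge2}\prod_j\zeta_F(j\sigma-j+k)^{\gamma(k,j)}.
\]

Let $\sigma_1=1-2/(3n-1)$. The factor $(k,j)=(3,3n-1)$ has simple poles on $\re(\sigma)=\sigma_1$. The zeros and poles of all other factors with $k\ge3$ lie further to the left, since $(k-1)/(kn-1)>2/(3n-1)$ for $k\ge4$. The factors with $k=2$ have poles only at zeros of $\zeta_F$, hence in $\re(\sigma)\le1-3/(4n)$. The first product has its poles on $\re(\sigma)=1$ and $\re(\sigma)=1-1/j$. The minor terms have $f_{G',G''}\in\{1,1-y^2\}$ and no poles in $\re(\sigma)>\frac14$.

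For $p\ge5$, both $1-3/(4n)$ and $1-1/p$ are smaller than $\sigma_1$. For $p=3$ we have $\sigma_1=\frac35$, and the poles of $\zeta_F(3\sigma-2)$ on $\re(\sigma)=\frac23$ are cancelled by $\zeta_F(3\sigma-1)^{-1}$. So if $p\ge5$ or $g_F=0$, the next poles after $\re(\sigma)=1$ lie on $\re(\sigma)=\sigma_1=na'$ and are simple. The real pole is not cancelled. Indeed, the Euler factors are positive there, and the factors with $k\le2$ have arguments $k-2j/(3n-1)\notin\frac12\Z$, as $3n-1$ is odd and greater than $j$.

If $p=3$ and $g_F\ge1$, the next poles are those of $\zeta_F(4\sigma-2)^{-1}$ on $\re(\sigma)=\frac58$, of maximal order $m_F$. No other zeta factor has a zero or a pole on this line. The Euler factors $(1-y)(1+y+Qy^2)$ vanish only for $\re(\sigma)\in\{0,\frac12\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp} c)]
Let $\nu=\max\{2,p-1\}$. It divides $d(H)$ for every admissible $H$, so $\Phi(F,G;s)$ is a power series in $q^{-\nu s}$. In Cases 2 and 3, the $b$ zeta factors with poles on $\re(s)=a$ have only one common pole in this variable, namely the positive real one. The other factors do not vanish there, and the minor terms have smaller order. This gives the claim.

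In Case 1, the minor terms contribute $o(X^a)$. So it suffices to bound the coefficients of $E_f$ from below. Let $H^*$ be the shift of the zero filtration. There is an admissible $H$ with $d(H)=d_0-\nu$, with array $c^\flat$ for odd $p$ and $(2,\dots,2,0)$ for $p=2$. It occurs at every place $\mathfrak q$ of large degree. Hence the coefficients of $E_f$ are at least those of
\[
\|\mathfrak q\|^{-(d_0-\nu)s}\prod_{\idp\ne\mathfrak q}\big(1+N_{H^*}(\np)\np^{-d_0s}\big).
\]
By Lemma \ref{Estermann} b), the product is a power series in $q^{-d_0s}$ whose only singularity on its circle of convergence is a simple pole at $q^{-d_0a}$. So $Z(F,G;X)\gg X^a$ for all large $m\equiv-\nu\deg\mathfrak q\bmod d_0$. As there are places of every large degree, this covers all multiples of $\nu$.
\end{proof}

\begin{remark}\label{Proviso}
Let $p=2r-1$. At the poles of $E_g$ on $\re(s)=a'$, which are simple, the number $T=q^{D-d_0s}$ satisfies $(qT^2)^{r-1}=1$. If $1-(qT^2)^{r-1}$ divides $L_F(T)$, they are all cancelled by $\zeta_F(d_0s-D)$, and $R(X)=O(X^{a'-\epsilon})$ for some $\epsilon>0$. This happens for $G=C_3^2$ and $q=9$ if $F$ contains the function fields of elliptic curves with $4$ and with $16$ rational points.
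\end{remark}

\end{document}
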